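# Asynchronous decentralized successive convex approximation with unbounded delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minimization of a sum of smooth local costs plus a convex regularizer, under convex constraints, by uncoordinated agents on a directed graph. Tian, Sun and Scutari proved that their algorithm ASY-DSCA converges linearly under the Luo–Tseng error bound. Their theorem needs a convex problem, bounded delays, and a step size exponentially small in the asynchrony bounds. We remove all three restrictions with a new algorithm, R-DSCA, which sends messages of the same size. Its step-size parameter is explicit and does not depend on the delays, which may be unbounded. For nonconvex problems satisfying the Luo–Tseng or the Kurdyka–Łojasiewicz condition, it converges to an exact stationary point, with rates for every Łojasiewicz exponent. When the delays are bounded, its iteration complexity is linear in the bound. We also extend these rates to ASY-DSCA itself under bounded delays, and we prove that ASY-DSCA cannot avoid an exponentially small step-size threshold.

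## 1 Introduction

A network of $I\ge2$ agents is to solve

$$\min_{x\in\mathcal K}\ U(x)\triangleq F(x)+G(x),\qquad F\triangleq\sum_{i=1}^I f_i. \tag{P}$$

The cost $f_i$ is smooth, possibly nonconvex, and private to agent $i$. The convex function $G$ and the convex set $\mathcal K\subseteq\mathbb R^n$ are known to everyone. Regularized empirical risk minimization with distributed data is the standard example. We work in the following setting.

- **(i)** An agent may update and transmit whenever it likes. It never waits for a neighbor.
- **(ii)** Links are one-way. Messages may be lost, reordered or delayed, and no bound is imposed on delays or idle periods.

Tian, Sun and Scutari [1] studied the case where every agent updates at least once in any $T$ iterations and delays are at most $D$. Their main theorem states that ASY-DSCA converges R-linearly if $F$ is convex and the Luo–Tseng (LT) error bound holds. Their step-size condition contains the factor $\bar m^{(2I-1)T+ID}$, where $\bar m<1$ is the smallest mixing weight. Thus $T$ and $D$ must be known in advance, and the guaranteed complexity grows exponentially with them.

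### 1.1 Main contributions

**• Algorithmic design.** In R-DSCA every agent keeps a fixed *reserve* of push-sum weight and forwards only the excess. It scales its optimization step by that excess. The step-size parameter depends only on the smoothness constants, the surrogates and the weighted graph.

**• Convergence rate.** We prove convergence under total asynchrony and without convexity (Theorems 1 and 2). Rates are measured by an intrinsic clock $s_k\to\infty$. They are linear under the LT condition or a Kurdyka–Łojasiewicz (KL) exponent $1/2$, and polynomial for larger exponents. With bounded delays, $s_k\ge k/(T+D)-1$. In fact, the asymptotic speed of the clock is controlled by an average of the link delays (Proposition 3).

**• Reach and limits of ASY-DSCA.** Under bounded delays, the main theorem of [1] extends to nonconvex LT and KL problems with no change to the algorithm. However, ASY-DSCA can diverge with step size $224\cdot2^{-T/2}$ (Theorem 4). A delay-free guarantee therefore requires a different algorithm.

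**• New line of analysis.** We measure time by the amount of weight processed. A hitting-time identity shows that *every* schedule is balanced on this time scale. We then compare a Lyapunov function with the value of $U$ at a single point, up to a second-order error. This lets us use growth conditions on $U$ itself.

### 1.2 Related works

**On the asynchronous model.** The linearly convergent methods for digraphs in [1, 2, 3] assume bounded delays and use delay-dependent step sizes. Delay-free step sizes are known for master–worker systems [4]. For undirected graphs and convex costs, Wu et al. [5] obtain them for decentralized gradient methods, whose fixed points are in general not solutions. Unbounded delays are treated in [6] under a probabilistic model. The method of [7] has a sublinear rate for convex problems when a "delay response" is small. Rates governed by local delays appear in [8] for randomized gossip on undirected graphs. For averaging alone, push-sum tolerates logarithmically growing communication intervals [9]. A synchronizer [10] removes delays altogether, but it violates (i).

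**On the convergence rate.** The closest result is that of Chen, Cao and Scutari [11]. They obtain KL rates for (P) with a *synchronous* method on *undirected* graphs. With bounded delays, nonconvex linear rates are known for smooth unconstrained problems under a global Polyak–Łojasiewicz inequality [3], and for block-partitioned problems under the LT condition [12]. To our knowledge, no earlier method solves (P) exactly in setting (i)–(ii), with delay-free parameters and messages of size $O(n)$.

**On the techniques.** R-DSCA combines the convex surrogates and gradient tracking of SONATA [13] with push-sum [14] and the running sums of [15, 2]. Averaging circulating variables with resident ones is reminiscent of token methods [16]. Other ways of adapting steps to asynchrony appear in [17, 18]. The function $\mathcal L^k$ below is adapted from [1]. Lemma 10 is a variant of the arguments in [19, 20], and its LT case follows [21, 22].

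### 1.3 Notation

Norms are Euclidean, or Frobenius for matrices. We set $G=+\infty$ outside $\mathcal K$. We write $\partial U=\nabla F+\partial G$, $U^\star=\inf U$, and $\mathcal K^*=\{x:0\in\partial U(x)\}$. The residual is

$$\operatorname{res}(x)=\|x-\operatorname{prox}_G(x-\nabla F(x))\|.$$

Since the proximal map is nonexpansive, $\operatorname{res}(x)\le\|\zeta\|$ for every $\zeta\in\partial U(x)$.

## 2 Problem setup

**Assumption 1 (Problem).** The set $\mathcal K$ is nonempty, closed and convex. The function $G$ is convex, lower semicontinuous and finite on $\mathcal K$. Each $f_i$ is $C^1$ near $\mathcal K$, with $l$-Lipschitz gradient on $\mathcal K$. Finally, $U^\star>-\infty$.

Put $L=Il$. For $x\in\mathcal K$ and $\zeta\in\partial U(\xi)$,

$$U(x)\ge U(\xi)+\zeta^\top(x-\xi)-\tfrac L2\|x-\xi\|^2. \tag{1}$$

**Assumption 2 (Network).** The digraph is strongly connected. Its *arcs* are its links together with all self-loops. The matrix $A=(a_{ij})$ is column-stochastic, and $a_{ij}>0$ exactly when $(j,i)$ is an arc.

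Consider the random walk that moves from $j$ to $i$ with probability $a_{ij}$. Let $\pi$ be its stationary law. Let $h(i,j)$ be the expected time to reach $j$ from $i$, with $h(j,j)=0$. Define

$$H=\max_{i,j}h(i,j),\qquad q=\min_{\text{arcs }(j,i)}\pi_ja_{ij},\qquad B=H+\frac2q+1 .$$

There are at least four arcs, so $B\ge9$. The walk crosses an arc $(j,i)$ once every $1/(\pi_ja_{ij})$ steps on average, so $h(j,i)\le1/q$ on arcs and $H\le(I-1)/q$. In particular, $B=O(I^2/\bar m)$ if $A$ is doubly stochastic with positive entries at least $\bar m$.

### 2.1 Growth conditions

**The LT condition [21].** It consists of two requirements.

1. For every $\bar u>U^\star$ there are $\epsilon,\kappa>0$ such that $\operatorname{dist}(x,\mathcal K^*)\le\kappa\operatorname{res}(x)$ whenever $U(x)\le\bar u$ and $\operatorname{res}(x)\le\epsilon$.
2. There is $\epsilon_0>0$ such that stationary points with different values of $U$ are at least $\epsilon_0$ apart.

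The second requirement is vacuous for convex $F$. Hence the hypothesis of [1, Theorem 1] is a special case.

**The KL property [20].** It holds at $x^\star$ if there is a continuous concave function $\varphi:[0,\epsilon)\to\mathbb R_+$, with $\varphi(0)=0$ and a positive continuous derivative on $(0,\epsilon)$, such that

$$\varphi'\big(U(x)-U(x^\star)\big)\,\|\zeta\|\ge1$$

for all $x$ near $x^\star$ with $0<U(x)-U(x^\star)<\epsilon$ and all $\zeta\in\partial U(x)$. The *exponent* is $\theta$ if $\varphi(s)$ is a multiple of $s^{1-\theta}$. For $\theta=1/2$ we write the inequality as $2\mu(U(x)-U(x^\star))\le\|\zeta\|^2$ and call $\mu$ the *modulus*. Any smaller exponent implies exponent $1/2$.

### 2.2 Case studies

Nonconvex quadratic programs over polyhedra satisfy the LT condition [21]. Least squares with the SCAD or MCP penalty has KL exponent $1/2$ [22]. The M-estimation problem tested in [1] has an analytic loss, an $\ell_1$ penalty and a ball constraint, so it has a KL exponent at every point [23]. For this problem, [1] bounds the best stationarity measure seen so far, whereas our results give convergence of the whole sequence.

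## 3 Algorithmic development

Both algorithms below use the surrogates of [1].

**Assumption 3 (Surrogates).** For $x\in\mathcal K$, the function $\tilde f_i(\cdot;x)$ is differentiable and $\tilde\mu$-strongly convex on $\mathcal K$, and $\nabla\tilde f_i(x;x)=\nabla f_i(x)$. The map $\nabla\tilde f_i(x;\cdot)$ is $\tilde l$-Lipschitz on $\mathcal K$.

Given an estimate $v$ of $\nabla F(x)$, let

$$\mathcal S_i(x,v)=\operatorname*{argmin}_{w\in\mathcal K}\ \tilde f_i(w;x)+(v-\nabla f_i(x))^\top(w-x)+G(w).$$

Write $\tilde x=\mathcal S_i(x,v)$ and $d=\tilde x-x$. By optimality, $g=\nabla f_i(x)-\nabla\tilde f_i(\tilde x;x)-v$ belongs to $\partial G(\tilde x)$. Assumption 3 then gives

$$\|g+v\|\le(l+\tilde l)\|d\|,\qquad \delta\triangleq G(x)-G(\tilde x)-v^\top d\ \ge\ -(g+v)^\top d\ \ge\ \tilde\mu\|d\|^2. \tag{2}$$

Updates are numbered by a counter $k$ that the agents do not know. At iteration $k$, agent $i=i^k$ acts. The freshest data it holds from an in-neighbor $j$ date from time $\tau_{ij}^k\le k$. This index is nondecreasing along the activations of $i$. The activations and these indices form the *schedule*.

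### 3.1 Preliminaries: the ASY-DSCA algorithm [1]

ASY-DSCA also uses a row-stochastic matrix $W$ with the same support as $A$. The active agent sets

$$v_i^{k+1}=x_i^k+\gamma\big(\mathcal S_i(x_i^k,Iy_i^k)-x_i^k\big),\qquad x_i^{k+1}=w_{ii}v_i^{k+1}+\sum_{j\ne i}w_{ij}v_j^{\tau_{ij}^k}.$$

The initial $x$- and $v$-variables are taken in $\mathcal K$. The tracker is $y_i=z_i/\phi_i$, with $z_i^0=\nabla f_i(x_i^0)$ and $\phi_i^0=1$.

To update the tracker, the agent adds to $(z_i,\phi_i)$ the shares newly received from its in-neighbors. It also adds $\nabla f_i(x_i^{k+1})-\nabla f_i(x_i^k)$ to $z_i$. It then keeps the fraction $a_{ii}$ of the pair and sends the fraction $a_{ji}$ to each out-neighbor $j$.

If an agent acts $t$ times without hearing from anyone, $\phi_i$ shrinks by the factor $a_{ii}^t$. Its gradient increments then enter $y_i$ with an exponentially large gain. This is the cause of the divergence in Theorem 4.

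### 3.2 Decentralized SCA with reserves (R-DSCA)

We give each agent one unit of weight that it never sends. One further unit circulates in the network. The total weight is $M=I+1$. The variable $\sigma_{ji}\in\mathbb R^{1+2n}$ records everything that $i$ has sent to $j$. The buffer $\tilde\sigma_{ij}$ records the part of $\sigma_{ij}$ that $i$ has used.

> **Algorithm 1 (R-DSCA).**
>
> **Data.** $x_i^0\in\mathcal K$, $\ y_i^0=\frac IM\nabla f_i(x_i^0)$, $\ \sigma_{ji}^0=\frac{a_{ji}}I(1,x_i^0,y_i^0)$, $\ \tilde\sigma_{ij}=0$, and $\sigma_{ji}^t=0$ for $t<0$.
>
> At iteration $k$, agent $i=i^k$ performs the following steps, with $\tau_{ii}^k=k$.
>
> **(S.1) Mixing.** Compute
> $$(m^k,u,z)=\sum_{j:\,a_{ij}>0}\big(\sigma_{ij}^{\tau_{ij}^k}-\tilde\sigma_{ij}\big),\qquad \hat x^k=\frac{x_i^k+u}{1+m^k},\qquad \hat y^k=\frac{y_i^k+z}{1+m^k}.$$
> Then set $\tilde\sigma_{ij}\leftarrow\sigma_{ij}^{\tau_{ij}^k}$.
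>
> **(S.2) Local optimization.**
> $$\tilde x^k=\mathcal S_i(\hat x^k,M\hat y^k),\qquad x_i^{k+1}=\hat x^k+\frac{\gamma m^k}{1+m^k}(\tilde x^k-\hat x^k).$$
>
> **(S.3) Gradient tracking and push.**
> $$y_i^{k+1}=\hat y^k+\frac{\nabla f_i(x_i^{k+1})-\nabla f_i(x_i^k)}{1+m^k},\qquad \sigma_{ji}^{k+1}=\sigma_{ji}^k+a_{ji}m^k\,(1,x_i^{k+1},y_i^{k+1}).$$
> The second update is made on every arc $(i,j)$, including $j=i$, and $\sigma_{ji}^{k+1}$ is sent to $j$.
>
> All other variables keep their values.

As in ASY-DSCA, a message has $2n+1$ entries and an activation solves one subproblem. No acknowledgments are needed. An agent that hears nothing keeps updating, but its steps are scaled by a geometrically decreasing $m^k$.

## 4 Convergence of R-DSCA

We use the totally asynchronous model of [24].

**Assumption 4 (Asynchronous model).** Every agent $i$ is activated infinitely often. Along its activations, $\tau_{ij}^k\to\infty$ for every in-neighbor $j$.

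The model of [1] is the special case of *$(T,D)$-bounded* schedules: every agent acts in any $T$ consecutive iterations, and $\tau_{ij}^k\ge k-D$. Define the step-size threshold and the clock by

$$\bar\gamma=\min\Big\{1,\ \frac{\tilde\mu}{450\,LB^3}\Big\},\qquad s_k=\sum_{t<k}m^t .$$

**Theorem 1 (Linear convergence).** *Run R-DSCA under Assumptions 1–4 with $0<\gamma\le\bar\gamma$. Suppose that the LT condition holds, or that the iterates have a cluster point at which $U$ has KL exponent $1/2$ with modulus $\mu$. Then there is $x^\star\in\mathcal K^*$ such that, for all $i$,*

$$\|x_i^k-x^\star\|^2+|U(x_i^k)-U(x^\star)|=O(\lambda^{s_k}),\qquad \lambda=\exp\Big(-\frac{c\,\gamma}{I(B+L/\mu)}\Big). \tag{3}$$

*Here $c>0$ depends only on $\tilde\mu/L$ and $\tilde l/L$. Under the LT condition, $\mu>0$ is a constant independent of the schedule.*

*If the LT condition holds and $F$ is convex, then $\mu$ and a constant $C$ can be chosen independently of the schedule so that the left side of (3) is at most $C\lambda^{s_k}$ whenever $s_k\ge2B$.*

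Cluster points exist, for instance, when $U$ is coercive or $\mathcal K$ is bounded. For the next result we use the merit function of [1],

$$M_F(x^k)=\max\Big\{\operatorname{res}(x^k_{\rm av})^2,\ \sum_i\|x_i^k-x^k_{\rm av}\|^2\Big\},\qquad x^k_{\rm av}=\frac1I\sum_ix_i^k .$$

**Theorem 2 (Sublinear convergence).** *Run R-DSCA under Assumptions 1–4 with $0<\gamma\le\bar\gamma$.*

*(a) For $k\ge1$, $\min_{t\le k}M_F(x^t)\le C/s_k$, with $C$ independent of the schedule.*

*(b) If $U$ has the KL property at a cluster point $x^\star$ of the iterates, then $x^\star\in\mathcal K^*$ and $x_i^k\to x^\star$ for all $i$. If the exponent is $\theta\in(1/2,1)$, then*

$$|U(x_i^k)-U(x^\star)|=O\big(s_k^{-\frac1{2\theta-1}}\big),\qquad \|x_i^k-x^\star\|=O\big(s_k^{-\frac{1-\theta}{2\theta-1}}\big).$$

To convert the clock into iterations, call each increment of a variable $\sigma_{ji}$ a *packet*. The initial values count as packets created at iteration $-1$. A packet created at iteration $t$ and collected in (S.1) at iteration $t'$ is *in transit* at times $t+1,\dots,t'$. Its *lifetime* is $t'-t$.

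**Proposition 3 (Speed of the clock).** *Under Assumptions 2 and 4, $s_k\to\infty$. Moreover:*

*(a) If all packets created before iteration $k$ have lifetime at most $D_k$, then $s_k\ge k/D_k-1$. For $(T,D)$-bounded schedules one can take $D_k=T+D$.*

*(b) If lifetimes on each arc $(j,i)$ are at most $D_{ij}$, then*

$$s_k\ge\frac{k-\max D_{ij}}{D_{\rm av}}-H,\qquad D_{\rm av}=\sum_{i,j}\pi_ja_{ij}D_{ij}.$$

Take $\gamma=\bar\gamma$, with $\tilde\mu$ and $\tilde l$ of order $L$. For $(T,D)$-bounded schedules, Theorem 1 then gives accuracy $\varepsilon$ after

$$O\Big((T+D)\,IB^3\,(B+L/\mu)\log\frac1\varepsilon\Big)$$

iterations, as $\varepsilon\to0$. By Proposition 3(b), $T+D$ can be replaced by $D_{\rm av}$. No method can have a worst-case complexity sublinear in $T+D$, because an agent may receive nothing during the first $\max\{T-1,D\}$ iterations.

**Theorem 4 (ASY-DSCA).**

*(a) Let Assumptions 1–3 hold and let the schedule be $(T,D)$-bounded. There is $\gamma_0>0$, depending only on $I,T,D,A,W,l,\tilde\mu$, with the following property. For $0<\gamma\le\gamma_0$, ASY-DSCA satisfies Theorem 2(b) with $k$ in place of $s_k$. Under either growth hypothesis of Theorem 1, the left side of (3) is $O(\lambda^k)$ for some $x^\star\in\mathcal K^*$ and $\lambda<1$.*

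*(b) There is a strongly convex quadratic problem with two agents such that, for every integer $r\ge4$, ASY-DSCA with $\gamma=7\cdot2^{-r}$ diverges on a $(2r+10,0)$-bounded schedule.*

Part (a) contains [1, Theorem 1]. Part (b) shows that the threshold in that theorem must be exponentially small in $T$.

## 5 Proof of Theorems 1 and 2

### 5.1 Roadmap of the proof

- **Step 1** divides the iterations into windows of bounded clock length. In each window, every arc delivers at least one unit of weight.
- **Step 2** bounds the disagreement in a window and constructs a decreasing Lyapunov function.
- **Step 3** compares this function with the value of $U$ at a point that has a small subgradient.
- **Step 4** applies the growth condition at that point.

We write $d^k,g^k,\delta^k$ for the quantities in (2) at iteration $k$.

### 5.2 Step 1: Every schedule is balanced

A packet $p$ has the form $m_p(1,x_p,y_p)$. We call $m_p$ its *mass* and $x_p,y_p$ its *values*. Iteration $k$ collects a set $\mathcal P^k$ of packets of total mass $m^k$ and creates packets of the same total mass. So the mass in transit is always $1$. Since $\mathcal P^k$ contains a self-loop packet, $0<m^k\le1$. On each arc, packets are collected in the order of their creation.

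**Lemma 5.** *For an interval $J$ of iterations, let $N=\sum_{k\in J}m^k$ and $N_j=\sum_{k\in J:\,i^k=j}m^k$. Then $|N_j/\pi_j-N|\le H$ for every $j$.*

*Proof.* First-step analysis, and the value $1/\pi_j$ of the mean return time to $j$, give

$$\sum_{i'}a_{i'i}\,h(i',j)=h(i,j)-1+\mathbb 1_{\{i=j\}}/\pi_j .$$

Consider the sum of $m_p\,h(\text{destination of }p,\,j)$ over the packets in transit. It always lies in $[0,H]$. By the identity above, iteration $k$ changes it by $m^k(\mathbb 1_{\{i^k=j\}}/\pi_j-1)$. Now sum over $J$. ∎

*Proof of Proposition 3.* The packets in transit at any time are finitely many and have total mass $1$. All of them are eventually collected. Hence $s_k\to\infty$.

Next we sum the mass in transit over the times $0,\dots,k-1$, as in the proof of Little's law [25]. This gives

$$k\le\sum_{p\text{ created before iteration }k}m_p\cdot\operatorname{lifetime}(p).$$

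These packets have total mass $1+s_k$, which proves the inequality in (a). In a $(T,D)$-bounded schedule, the receiver of a packet created at $t$ acts at some iteration in $[t+D+1,\,t+D+T]$. It has collected the packet by then, so the lifetime is at most $T+D$.

For (b), Lemma 5 shows that the packets in the sum on arc $(j,i)$ have total mass at most $a_{ij}\big(1/I+\pi_j(s_k+H)\big)$. Therefore $k\le\max D_{ij}+D_{\rm av}(s_k+H)$. ∎

Let $k_0=0$, and let $k_{\nu+1}$ be the first $k$ with $s_k-s_{k_\nu}\ge B-1$. The $\nu$-th *window* is $J_\nu=\{k_\nu,\dots,k_{\nu+1}-1\}$.

**Lemma 6.** *Every window $J_\nu$ has the following properties.*

1. *$B-1\le N<B$, and $N_j\ge1$ for all $j$. In particular, $\nu+1>s_k/B$ for $k\in J_\nu$.*
2. *On each arc, the packets both created and collected in $J_\nu$ have total mass at least $1$.*
3. *Every packet in transit at time $k_{\nu+1}$ was created in $J_\nu$.*

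*Proof.* The bounds on $N$ follow from $m^k\le1$. By Lemma 5, the mass created on arc $(j,i)$ during $J_\nu$ is $a_{ij}N_j\ge q(N-H)\ge2$. At most mass $1$ is still in transit at the end of the window. This proves the first two claims. The third follows from the second, because packets on an arc are collected in order. ∎

### 5.3 Step 2: A Lyapunov function and its descent

The *particles* at time $k$ are the packets in transit and the $I$ agents. Agent $i$ has mass $1$ and values $x_i^k,y_i^k$. The total mass is $M$, and all $x$-values lie in $\mathcal K$.

Let $w$ stand for either $x$ or $y$, and let $\bar w^k$ be the mass-weighted mean over the particles. Iteration $k$ first replaces the values of agent $i=i^k$ and of the packets in $\mathcal P^k$ by their weighted mean $\hat w^k$. It then shifts this common value by $\epsilon_w^k/(1+m^k)$, where

$$\epsilon_x^k=\gamma m^kd^k,\qquad \epsilon_y^k=\nabla f_i(x_i^{k+1})-\nabla f_i(x_i^k).$$

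With the chosen initialization, it follows that

$$\bar w^{k+1}=\bar w^k+\epsilon_w^k/M,\qquad M\bar y^k=\sum_i\nabla f_i(x_i^k). \tag{4}$$

Define

$$Q_w^k=\|w_{i}^k-\hat w^k\|^2+\sum_{p\in\mathcal P^k}m_p\|w_p-\hat w^k\|^2 .$$

Since $\hat w^k-w_i^k=\sum_{p\in\mathcal P^k}m_p(w_p-\hat w^k)$, the Cauchy–Schwarz inequality gives

$$\|\hat w^k-w_i^k\|+\|w_i^{k+1}-\hat w^k\|\le\sqrt{m^kQ_w^k}+\|\epsilon_w^k\|. \tag{5}$$

For each window put

$$Q_\nu^w=\sum_{k\in J_\nu}Q_w^k,\qquad P_\nu^w=\sum_{k\in J_\nu}\frac{\|\epsilon_w^k\|^2}{m^k},\qquad E_\nu^w=Q_\nu^w+P_\nu^w .$$

Let $V_\nu^w=\sum_pm_p\|w_p-\bar w^{k_\nu}\|^2$, summed over the particles at time $k_\nu$. Let $\mathcal C_\nu^w$ be the set of all $w_i^k$ with $k_\nu\le k\le k_{\nu+1}$ and all $\hat w^k$ with $k\in J_\nu$.

**Lemma 7.** *For $w'\in\mathcal C_\nu^w$ and $k_\nu\le k\le k_{\nu+1}$,*

$$\|w'-\bar w^k\|^2\le8BE_\nu^w,\qquad V_{\nu+1}^w\le8BME_\nu^w. \tag{6}$$

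*Moreover,*

$$V_{\nu+1}^w\le V_\nu^w-\tfrac12E_\nu^w+9B^2P_\nu^w. \tag{7}$$

*Proof.* Drop the indices $w$ and $\nu$. Let $\mathcal C_{(i)},Q_{(i)},P_{(i)}$ be the contributions of agent $i$ to $\mathcal C,Q,P$. By (5) and Cauchy–Schwarz,

$$\operatorname{diam}\mathcal C_{(i)}\le\sqrt{N_i}\big(\sqrt{Q_{(i)}}+\sqrt{P_{(i)}}\big).$$

Take an arc $(j,i)$. The packets on it that are created and collected in the window have values in $\mathcal C_{(j)}$. Their total mass is at least $1$ by Lemma 6. So one of them has a value within $\sqrt{Q_{(i)}}$ of $\mathcal C_{(i)}$.

Join any two agents by a simple path and add up these bounds. Using $N_i\ge1$ and $N<B$, we obtain

$$\operatorname{diam}\mathcal C\le\sum_i\sqrt{N_i}\big(2\sqrt{Q_{(i)}}+\sqrt{P_{(i)}}\big)\le\sqrt B\,(2\sqrt Q+\sqrt P).$$

By Lemma 6, all particle values at time $k_{\nu+1}$ lie in $\mathcal C$. Hence $\bar w^{k_{\nu+1}}$ lies in its convex hull. By (4), the mean moves by at most $\sum_{k\in J_\nu}\|\epsilon^k\|\le\sqrt{BP}$ during the window. Therefore

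$$\|w'-\bar w^k\|\le\omega\triangleq2\sqrt B\,(\sqrt Q+\sqrt P),$$

which proves (6).

Now follow $\sum_pm_p\|w_p\|^2-M\|\bar w\|^2$ through iteration $k$. Averaging lowers it by $Q^k$. The shift changes it by

$$(\epsilon^k)^\top\big(w_{i^k}^{k+1}+\hat w^k-\bar w^{k+1}-\bar w^k\big)\le2\omega\|\epsilon^k\|.$$

Summing over the window,

$$V_{\nu+1}-V_\nu\le-Q+4B\sqrt{QP}+4BP\le-\tfrac12Q+(8B^2+4B)P .$$

Since $B\ge9$, this implies (7). ∎

Define

$$Z_\nu=\sum_{k\in J_\nu}m^k\delta^k,\qquad \Lambda_\nu=E_\nu^y+l^2E_\nu^x,\qquad R_\nu^2=Z_\nu+\frac{64B^2M^2}{\tilde\mu}\Lambda_\nu .$$

With $\alpha=64\gamma B^2M/\tilde\mu$, the Lyapunov function is

$$\Phi_\nu=\mathcal L^{k_\nu}+\alpha V_\nu,\qquad \mathcal L^k=F(\bar x^k)+\frac1M\sum_pm_pG(x_p),\qquad V_\nu=V_\nu^y+38B^2l^2V_\nu^x .$$

The sum in $\mathcal L^k$ runs over the particles at time $k$. Jensen's inequality gives $\Phi_\nu\ge U^\star$. The value $\Phi_0$ does not depend on the schedule.

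**Proposition 8.** *If $\gamma\le\bar\gamma$, then $\Phi_{\nu+1}\le\Phi_\nu-\frac{\gamma}{4M}R_\nu^2$.*

*Proof.* Let $e^k=\|M\hat y^k-\nabla F(\bar x^k)\|$. By (4),

$$e^k\le M\|\hat y^k-\bar y^k\|+l\sum_i\|x_i^k-\bar x^k\|.$$

So (6) yields

$$(e^k)^2\le16BM^2\Lambda_\nu\qquad(k\in J_\nu). \tag{8}$$

By convexity, iteration $k$ changes $\sum_pm_pG(x_p)$ by at most $\gamma m^k(G(\tilde x^k)-G(\hat x^k))$. Combining this with the descent lemma for $F$, (4) and (2), we get

$$\mathcal L^{k+1}-\mathcal L^k\le\frac{\gamma m^k}M\Big(-\delta^k+e^k\|d^k\|+\frac{L\gamma}2\|d^k\|^2\Big)\le\frac{\gamma m^k}M\Big(-\frac{\delta^k}2+\frac{(e^k)^2}{\tilde\mu}\Big). \tag{9}$$

The last step uses $L\gamma\le\tilde\mu/2$. Summing over the window and applying (8),

$$\mathcal L^{k_{\nu+1}}-\mathcal L^{k_\nu}\le-\frac\gamma{2M}Z_\nu+\frac\alpha4\Lambda_\nu .$$

By (2), $P_\nu^x\le\gamma^2Z_\nu/\tilde\mu$. By (5) and the Lipschitz continuity of $\nabla f_i$, $P_\nu^y\le2l^2E_\nu^x$. Applying (7) to both $x$ and $y$ therefore gives

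$$V_{\nu+1}-V_\nu\le-\tfrac12\Lambda_\nu+342B^4l^2\gamma^2Z_\nu/\tilde\mu .$$

It follows that

$$\Phi_{\nu+1}-\Phi_\nu\le-\frac\alpha4\Lambda_\nu-\frac\gamma M\Big(\frac12-21888\Big(\frac{\gamma B^3Ml}{\tilde\mu}\Big)^2\Big)Z_\nu .$$

Since $Ml\le3L/2$, we have $\gamma B^3Ml/\tilde\mu\le1/300$. So the last bracket is at least $1/4$. ∎

### 5.4 Step 3: Comparison with the objective at one point

The function $G$ is nonsmooth. Closeness of two points therefore does not make their $G$-values agree to second order. We obtain such agreement from the decrements $\delta^k$. For $\nu\ge2$, put $\hat R_\nu^2=R_{\nu-2}^2+R_{\nu-1}^2+R_\nu^2$.

**Proposition 9.** *There are $\xi_\nu\in\mathcal K$, $\zeta_\nu\in\partial U(\xi_\nu)$, and a constant $c_1\ge1$ depending only on $\tilde\mu/L$ and $\tilde l/L$, such that for all $i$ and $k_\nu\le k\le k_{\nu+1}$,*

$$\|\zeta_\nu\|^2/L+L\|x_i^k-\xi_\nu\|^2\le c_1R_\nu^2/B\qquad(\nu\ge0), \tag{10}$$

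$$|U(x_i^k)-U(\xi_\nu)|+|\Phi_{\nu+1}-U(\xi_\nu)|\le c_1\hat R_\nu^2\qquad(\nu\ge2). \tag{11}$$

*Proof.* Dividing $f_i,\tilde f_i,G$ by $L$ changes neither the $x$-iterates nor the statement. So assume $L=1$. We write $\lesssim$ for inequality up to a factor depending only on $\tilde\mu$ and $\tilde l$.

*Proof of (10).* Let $\zeta^t=g^t+\nabla F(\tilde x^t)\in\partial U(\tilde x^t)$. By (2),

$$\|\zeta^t\|\le(l+\tilde l)\|d^t\|+e^t+\|\bar x^t-\tilde x^t\|.$$

Let $t\in J_\nu$, $x'\in\mathcal C_\nu^x$ and $k_\nu\le k\le k_{\nu+1}$. Using (2), (6), (8) and $Ml\ge1$, we obtain

$$\|x'-\bar x^k\|^2\lesssim R_\nu^2/B,\qquad \|d^t\|^2+\|\zeta^t\|^2\lesssim\delta^t+R_\nu^2/B. \tag{12}$$

Choose $t_\nu\in J_\nu$ minimizing $\delta^t$. Then $\delta^{t_\nu}\le Z_\nu/(B-1)$. Set $\xi_\nu=\tilde x^{t_\nu}$ and $\zeta_\nu=\zeta^{t_\nu}$. Now (10) follows from (12).

*A weighted bound for $G$.* Fix $\nu\ge2$. Write $\xi=\xi_\nu$, $g=g^{t_\nu}$, and $J=J_{\nu-2}\cup J_{\nu-1}\cup J_\nu$. The function

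$$\mathcal D(x)=G(x)-G(\xi)-g^\top(x-\xi)$$

is convex and nonnegative. For $t\in J$ let $a_t=\delta^t+\hat R_\nu^2/B$, so that $\sum_{t\in J}m^ta_t\le4\hat R_\nu^2$.

The sets $\mathcal C^x$ of consecutive windows intersect, so (12) gives $\|\tilde x^t-\xi\|^2\lesssim a_t$. Since $g^t=\zeta^t-\nabla F(\tilde x^t)$, we also have $\|g^t-g\|^2\lesssim a_t$. By (2), it follows that $\|M\hat y^t+g\|^2\lesssim a_t$. Therefore

$$\mathcal D(\tilde x^t)\le(g^t-g)^\top(\tilde x^t-\xi)\lesssim a_t,\qquad \mathcal D(\hat x^t)=\mathcal D(\tilde x^t)+\delta^t+(M\hat y^t+g)^\top d^t\lesssim a_t .$$

Put $\mathcal D_t=\mathcal D(\hat x^t)+\mathcal D(\tilde x^t)$ and $\Sigma=\sum_{t\in J}m^t\mathcal D_t$. Then $\Sigma\lesssim\hat R_\nu^2$.

The packets created at iteration $t$ have total mass $m^t$ and carry the value $x_{i^t}^{t+1}$. This value lies on the segment from $\hat x^t$ to $\tilde x^t$. Hence

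$$\mathcal D(x_{i^t}^{t+1})\le\mathcal D_t,\qquad \sum_{p\text{ created in }J}m_p\mathcal D(x_p)\le\Sigma. \tag{13}$$

*A bound at each agent.* Fix $i$. In the window $J_{\nu-1}$ we have $N_i\ge1$. So agent $i$ has an activation $t_0\in J_{\nu-1}$ with $\mathcal D_{t_0}\le\Sigma$. At each later activation $t\in J$ of $i$, convexity and nonnegativity of $\mathcal D$ give

$$\mathcal D(x_i^{t+1})\le\mathcal D(x_i^t)+\sum_{p\in\mathcal P^t}m_p\mathcal D(x_p)+m^t\mathcal D_t .$$

By Lemma 6, these packets were created in $J$, and each is collected only once. Summing and using (13),

$$\mathcal D(x_i^k)\le3\Sigma\qquad(k_\nu\le k\le k_{\nu+1}). \tag{14}$$

*Proof of (11).* Let $\mathcal F(x)=F(x)-F(\xi)+g^\top(x-\xi)$. Then

$$|\mathcal F(x)|\le\|\zeta_\nu\|\|x-\xi\|+\tfrac12\|x-\xi\|^2 .$$

By (10) and (12), this is $\lesssim R_\nu^2$ at $x_i^k$ and at $\bar x^k$. We have the identities

$$U(x_i^k)-U(\xi)=\mathcal F(x_i^k)+\mathcal D(x_i^k),\qquad \mathcal L^{k_{\nu+1}}-U(\xi)=\mathcal F(\bar x^{k_{\nu+1}})+\frac1M\sum_pm_p\mathcal D(x_p).$$

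By (13), (14) and Lemma 6, both differences are $\lesssim\hat R_\nu^2$ in absolute value. Finally, (6) gives

$$\alpha V_{\nu+1}\le304\,\alpha B^3M\Lambda_\nu\le304\,\gamma B^3R_\nu^2\le\tilde\mu R_\nu^2 .$$

This proves (11). ∎

### 5.5 Step 4: Leveraging the growth conditions

**Lemma 10.** *Let $(\Psi_\nu)_{\nu\ge2}$ be nonincreasing with a finite limit $u$. Put $S_\nu=\Psi_\nu-u$ and $\varrho_\nu=(\Psi_\nu-\Psi_{\nu+1})^{1/2}$. Suppose that $\zeta_\nu\in\partial U(\xi_\nu)$ and that, for constants $b_1\ge1$ and $b_2,b_3>0$,*

$$|\Psi_\nu-U(\xi_\nu)|\le b_1\varrho_\nu^2,\qquad \|\zeta_\nu\|^2\le b_2\varrho_\nu^2,\qquad \|\xi_\nu-\xi_{\nu-1}\|\le b_3\varrho_\nu. \tag{15}$$

*Then $|U(\xi_\nu)-u|\le(1+b_1)S_\nu$. Every cluster point $x^\star$ of $(\xi_\nu)$ is stationary, with $U(x^\star)=u$. Moreover:*

*(a) If $U$ has the KL property at a cluster point $x^\star$, then $\xi_\nu\to x^\star$. For exponent $\theta\in(1/2,1)$, we have $S_\nu=O(\nu^{-1/(2\theta-1)})$ and $\|\xi_\nu-x^\star\|=O(S_\nu^{1-\theta})$.*

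*(b) If the exponent in (a) is $1/2$ with modulus $\mu$, or if the LT condition holds, then $\xi_\nu$ converges to some $x^\star$ and*

$$S_\nu+\|\xi_\nu-x^\star\|^2=O\big((1-\beta)^\nu\big),\qquad \beta=\big(b_1+b_2/(2\mu)\big)^{-1}.$$

*In the LT case, $\mu$ depends only on the problem and on an upper bound $\bar u>U^\star$ for the values $U(\xi_\nu)$. If $F$ is also convex, $\mu$ can be chosen so that the estimate holds for all $\nu\ge2$, with a constant depending only on $b_3$, $\beta$ and an upper bound for $S_2$.*

*Proof.* See Appendix A. ∎

We apply the lemma with $\Psi_\nu=\frac13(\Phi_{\nu-2}+\Phi_{\nu-1}+\Phi_\nu)$. By Proposition 8,

$$\varrho_\nu^2=\tfrac13(\Phi_{\nu-2}-\Phi_{\nu+1})\ge\frac\gamma{12M}\hat R_\nu^2,\qquad 0\le\Psi_\nu-\Phi_{\nu+1}\le3\varrho_\nu^2 .$$

Proposition 9 now gives the first two inequalities in (15), with

$$b_1=\frac{15c_1M}\gamma,\qquad b_2=\frac{12c_1LM}{\gamma B}.$$

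The third follows from (10), by comparing both $\xi_{\nu-1}$ and $\xi_\nu$ with $x_1^{k_\nu}$. We have $S_2\le\Phi_0-U^\star$, and we may take $\bar u=\Phi_0+b_1(\Phi_0-U^\star)+1$. None of these constants depends on the schedule.

For $k\in J_\nu$ with $\nu\ge2$, Proposition 9 and $\varrho_\nu^2\le S_\nu$ give

$$\|x_i^k-\xi_\nu\|^2+|U(x_i^k)-U(\xi_\nu)|\le CS_\nu ,$$

with $C$ independent of the schedule. So the iterates and $(\xi_\nu)$ have the same cluster points, and the estimates of Lemma 10 pass to the iterates. Finally,

$$\nu>\frac{s_k}B-1,\qquad \frac\beta B\ge\frac{\gamma}{30c_1I(B+L/\mu)} .$$

In particular, $s_k\ge2B$ implies $\nu\ge2$. This proves Theorem 1 and Theorem 2(b).

For Theorem 2(a), note that $\operatorname{res}$ is $(2+L)$-Lipschitz on $\mathcal K$ and that $\operatorname{res}(\xi_\nu)\le\|\zeta_\nu\|$. So (10) gives $M_F(x^{k_\nu})\le CR_\nu^2$. By Proposition 8,

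$$\sum_\nu R_\nu^2\le\frac{4M}\gamma(\Phi_0-U^\star).$$

More than $s_k/B$ windows have begun by time $k$, and the claim follows. ∎

## 6 Proof of Theorem 4

### 6.1 Part (a): Convergence without convexity

We use the following results of [1, Sec. 6.2], which do not involve convexity of $F$. Let $\mathbf H^k$ be the matrix whose rows $h_s^k$ are $x_1^k,\dots,x_I^k$, followed by all $v_i^t$ with $k-D\le t\le k$. Put $\xi_k=\mathcal S_{i^k}(x_{i^k}^k,Iy_{i^k}^k)$ and $d^k=\xi_k-x_{i^k}^k$. Let $\mathbf e_i$ be the $i$-th coordinate vector.

- There are row-stochastic matrices $\widehat W^k$ with $\mathbf H^{k+1}=\widehat W^k(\mathbf H^k+\gamma\mathbf e_{i^k}(d^k)^\top)$. For some $K_1$ and $\eta\in(0,1)$, all entries in the first $I$ columns of $\widehat W^{k+K_1-1}\cdots\widehat W^k$ are at least $\eta$.
- There are stochastic vectors $\psi^k$ with $(\psi^{k+1})^\top\widehat W^k=(\psi^k)^\top$ and $\psi_i^k\ge\eta$ for $i\le I$.
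- Let $x_\psi^k=\sum_s\psi_s^kh_s^k$, $\ E_x^k=\|\mathbf H^k-\mathbf 1(x_\psi^k)^\top\|$, and $E_y^k=\|y_{i^k}^k-\frac1I\sum_i\nabla f_i(x_i^k)\|$. For some $\rho\in(0,1)$,

$$E_x^{k+1}\le C_0\rho^k+C_1\sum_{t\le k}\rho^{k-t}\gamma\|d^t\|,\qquad E_y^{k+1}\le C_0\rho^k+C_1\sum_{t\le k}\rho^{k-t}\big(E_x^t+\gamma\|d^t\|\big).$$

The constants $K_1,\eta,\rho,C_1$ depend only on $I,T,D,A,W,l$. The constant $C_0$ also depends on the initialization.

**Descent.** Fix $\rho_1\in(\rho,1)$ and let $e^k=\|Iy_{i^k}^k-\nabla F(x_\psi^k)\|$, so that $e^k\le IE_y^k+LE_x^k$. Insert the first error bound into the second and apply Cauchy–Schwarz. This gives

$$(E_x^k)^2+(e^k)^2\le C_2\Theta^k,\qquad\text{where }\ \Theta^{k+1}=\rho_1\Theta^k+\gamma^2\|d^k\|^2 .$$

Here $\Theta^0$ is chosen large enough, and $C_2$ depends neither on $\gamma$ nor on the initialization.

Let $\mathcal L^k=F(x_\psi^k)+\sum_s\psi_s^kG(h_s^k)\ge U^\star$. The computation (9) applies with $\psi_{i^k}^k\in[\eta,1]$ in place of $m^k/M$. For $\gamma\le\min\{1,\tilde\mu/(2L)\}$ it gives

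$$\mathcal L^{k+1}\le\mathcal L^k-\tfrac12\gamma\eta\tilde\mu\|d^k\|^2+\gamma C_2\Theta^k/\tilde\mu .$$

We also require $\gamma^2\le\eta\tilde\mu^2(1-\rho_1)/(8C_2)$. These conditions define $\gamma_0$. Set

$$\Phi^k=\mathcal L^k+\frac{2\gamma C_2}{\tilde\mu(1-\rho_1)}\Theta^k,\qquad \varepsilon_k^2=\Theta^k+\|d^k\|^2 .$$

Then $\Phi^k-\Phi^{k+1}\ge2a\varepsilon_k^2$ for some $a>0$. From now on, $C$ denotes constants independent of $k$.

**Comparison of values.** By (2), there is $\zeta_k\in\partial U(\xi_k)$ with $\|\zeta_k\|\le C\varepsilon_k$. Also $\|h_s^k-\xi_k\|\le C\varepsilon_k$ for all $s$. Each row of $\mathbf H^{k+1}$ is a convex combination of $\xi_k$ and the rows of $\mathbf H^k$. Using this, and (1) in both directions, we obtain

$$\|\xi_{k+1}-\xi_k\|^2+|U(\xi_{k+1})-U(\xi_k)|\le C(\varepsilon_k^2+\varepsilon_{k+1}^2). \tag{16}$$

Let $\mathbf u^k$ have entries $\max\{U(h_s^k)-U(\xi_k),0\}$. The function $U+\frac L2\|\cdot-\xi_k\|^2$ is convex. Together with (16), this gives the entrywise bound

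$$\mathbf u^{k+1}\le\widehat W^k(\mathrm{Id}-\gamma\mathbf e_{i^k}\mathbf e_{i^k}^\top)\,\mathbf u^k+C(\varepsilon_k^2+\varepsilon_{k+1}^2)\mathbf 1 .$$

Consider a product of $K_1$ consecutive matrices in this recursion. As in [1, Appendix C], bound every diagonal factor except the earliest by the identity. This shows that the row sums of the product are at most $1-\gamma\eta$.

Put $\chi=(1-\gamma\eta)^{1/K_1}$, $\ \Xi^0=1$, and $\Xi^{k+1}=\chi\Xi^k+\varepsilon_k^2$. Unrolling the recursion gives $\|\mathbf u^k\|_\infty\le C(\Xi^k+\varepsilon_k^2)$. In the other direction, (1) gives $U(h_s^k)\ge U(\xi_k)-C\varepsilon_k^2$. Smoothness gives $|F(x_\psi^k)-\sum_s\psi_s^kF(h_s^k)|\le\frac L2(E_x^k)^2$. Hence

$$\max_s|U(h_s^k)-U(\xi_k)|+|\Phi^k-U(\xi_k)|\le C(\Xi^k+\varepsilon_k^2). \tag{17}$$

**Rates.** Let $\Psi_k=\Phi^k+a\Xi^k$. Then

$$\Psi_k-\Psi_{k+1}\ge a\varepsilon_k^2+a(1-\chi)\Xi^k .$$

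Since $\varepsilon_{k-1}^2\le\Xi^k$, the bounds (16) and (17) give (15). So Lemma 10 applies. Its estimates pass to every $x_i^k$ by (17) and $\|x_i^k-\xi_k\|\le C\varepsilon_k$. ∎

### 6.2 Part (b): Divergence

Take $I=2$, $\mathcal K=\mathbb R$, $G=0$, $f_1(x)=x^2/2$ and $f_2=0$. Let all entries of $A$ and $W$ equal $1/2$. Use the surrogates $\tilde f_i(w;x)=f_i'(x)(w-x)+(w-x)^2$, so that the local step is $v=x-\gamma y$. Start from $x_1^0=1$ and $x_2^0=0$, with all initial $v$-variables zero.

Let $N=2r+9$. In each *cycle*, agent 2 acts once and then agent 1 acts $N$ times. There are no delays, so the schedule is $(2r+10,0)$-bounded.

Fix a cycle. Write $x',v',z',\phi'$ for the variables of agent 2 after its activation. Write $X_t,Y_t,\phi_t$ for those of agent 1 after its $t$-th activation in the cycle. Conservation of the push-sum variables gives

$$\phi_0+2\phi'=2,\qquad \phi_0Y_0+2z'=X_0 .$$

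Since $0<\phi_0\le1$, we have $\phi'\ge1/2$ and $b\triangleq\phi_0+\phi'\in[1,3/2]$. Moreover $Y_1=(X_1-z')/b$, and $\phi_t=b2^{-t}$ for $t\ge1$. With $\Delta_t=X_{t+1}-X_t$, the updates for $t\ge1$ within the cycle are

$$X_{t+1}=\frac{X_t-\gamma Y_t+v'}2,\qquad Y_{t+1}=Y_t+\frac{\Delta_t}{\phi_t},\qquad \Delta_{t+1}=\frac12\Big(1-\frac\gamma{\phi_t}\Big)\Delta_t .$$

We show that the condition

$$X_1\ne0,\qquad \max\{4|v'|,\,4|z'|,\,|x'|\}\le|X_1| \tag{18}$$

passes from each cycle to the next, and that $|X_1|$ grows by a factor of at least $60$. The condition holds in the first cycle, where $x'=v'=z'=0$ and $X_1=(1-\gamma)/2$.

Assume (18). By linearity we may take $X_1=1$. Then $0<Y_1\le5/4$, and so $|\Delta_1|\ge3/8$.

The ratio $\gamma/\phi_t=7\cdot2^{t-r}/b$ is at most $7/8$ for $t\le r-3$. It is at least $7/6$ for $t=r-2$, and at least $4\cdot2^{t-r}\ge2$ for $t\ge r-1$. In all cases,

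$$|\Delta_{t+1}|\ge2^{t-r-2}|\Delta_t| .$$

For $1\le t_0\le N-2$, the mean of $t-r-2$ over $t_0\le t\le N-2$ is at least $2$. Putting $P=|\Delta_{N-1}|$, we get

$$|\Delta_t|\le4^{-(N-1-t)}P\qquad(1\le t\le N-1).$$

In particular $P\ge10$ and $|X_N|\le2P$. In the sum $Y_N=Y_1+b^{-1}\sum_{t=1}^{N-1}2^t\Delta_t$, the terms with $t<N-1$ total at most one seventh of the last term in absolute value. Hence

$$|Y_N|\ge2^{N-2}P,\qquad |\phi_NY_N|\le P .$$

The last $v$-variable of agent 1 equals $2X_N-v'$, so its absolute value is at most $5P$. In the next cycle we therefore have

$$|v'_{\rm new}|=|x'-\gamma z'/\phi'|\le2,\qquad |x'_{\rm new}|\le3P,\qquad |z'_{\rm new}|=\tfrac12|X_N-\phi_NY_N|\le\tfrac32P,$$

$$|X_{1,\rm new}|\ge\tfrac12\big(\gamma2^{N-2}P-2P-2\big)\ge6P\ge60 .$$

So (18) persists and the iterates diverge. ∎

Multiplying $f_1$ by a constant in $(0,1]$ has the same effect as multiplying $\gamma$ by it. Hence no positive constant step size makes ASY-DSCA converge on all these problems for all $T$.

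## 7 Conclusion

A reserve of push-sum weight, with steps scaled by the circulating weight, gives exact convergence for nonconvex composite problems on digraphs under total asynchrony. The step-size parameter is independent of the delays, and the complexity is linear in any bound on them. ASY-DSCA also converges without convexity, but its step-size threshold is necessarily exponentially small in $T$.

We have not optimized the dependence on $B$, which can be exponential in $I$ for very unbalanced digraphs. The results are theoretical, and we make no claim about empirical performance.

## Appendix A. Proof of Lemma 10

Since $\varrho_\nu^2\le S_\nu\to0$, (15) gives the bound on $|U(\xi_\nu)-u|$ and $\zeta_\nu\to0$. Let $x^\star$ be a cluster point. It is stationary because the graph of $\partial G$ is closed. Lower semicontinuity gives $U(x^\star)\le u$, and (1) gives $U(x^\star)\ge u$. We will repeatedly use

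$$S_\nu\le U(\xi_\nu)-u+b_1\varrho_\nu^2. \tag{19}$$

**(a)** Let the KL inequality hold in the open ball of radius $r_0$ around $x^\star$. Define

$$\Gamma(s)=2\sqrt{2b_1s}+2\sqrt{b_2}\,\varphi(s/2).$$

We claim that, for large $\nu$ with $\xi_\nu$ in this ball,

$$\varrho_\nu\le\Gamma(S_\nu)-\Gamma(S_{\nu+1}). \tag{20}$$

This is trivial if $S_\nu=0$. If $0<S_\nu\le2b_1\varrho_\nu^2$, then

$$\varrho_\nu\le\sqrt{2b_1}\,\frac{S_\nu-S_{\nu+1}}{\sqrt{S_\nu}}\le2\sqrt{2b_1}\big(\sqrt{S_\nu}-\sqrt{S_{\nu+1}}\big).$$

Otherwise (19) gives $U(\xi_\nu)-u\ge S_\nu/2>0$. The KL inequality then yields $1\le\sqrt{b_2}\,\varphi'(S_\nu/2)\varrho_\nu$. Multiplying by $\varrho_\nu$ and using concavity,

$$\varrho_\nu\le2\sqrt{b_2}\big(\varphi(S_\nu/2)-\varphi(S_{\nu+1}/2)\big).$$

This proves (20).

Choose a large $\nu_0$ with $\|\xi_{\nu_0}-x^\star\|+b_3\big(\Gamma(S_{\nu_0})+\sqrt{S_{\nu_0}}\big)<r_0$. If $\xi_{\nu_0},\dots,\xi_\nu$ lie in the ball, then (20) and $\varrho_{\nu+1}\le\sqrt{S_{\nu_0}}$ show that $\xi_{\nu+1}$ does too. So (20) holds for all $\nu\ge\nu_0$. The sequence has finite length and converges to $x^\star$, with $\|\xi_\nu-x^\star\|\le b_3\Gamma(S_\nu)$.

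For exponent $\theta>1/2$ we have $\Gamma(s)=O(s^{1-\theta})$ as $s\to0$. By (19) and the KL inequality, $S_\nu\le C\varrho_\nu^{1/\theta}$ for large $\nu$. Thus $S_\nu^{2\theta}\le C'(S_\nu-S_{\nu+1})$. Unless $S_\nu$ is eventually zero, convexity of $s\mapsto s^{1-2\theta}$ gives

$$S_{\nu+1}^{1-2\theta}-S_\nu^{1-2\theta}\ge(2\theta-1)/C' .$$

Summing proves the rate.

**(b)** It suffices to show that, for large $\nu$,

$$2\mu\,(U(\xi_\nu)-u)\le\|\zeta_\nu\|^2. \tag{21}$$

Indeed, (19) then gives $S_{\nu+1}\le(1-\beta)S_\nu$. The steps $\|\xi_\nu-\xi_{\nu-1}\|\le b_3\sqrt{S_\nu}$ are then bounded by a geometric sequence, which proves the estimate. In the KL case, (21) follows from (a).

Under the LT condition, take $\epsilon,\kappa$ for the level $\bar u$. For large $\nu$ there is $p_\nu\in\mathcal K^*$ with $\|\xi_\nu-p_\nu\|\le\kappa\|\zeta_\nu\|$. Applying (1) at both points,

$$|U(\xi_\nu)-U(p_\nu)|\le\big(\kappa+L\kappa^2/2\big)\|\zeta_\nu\|^2 .$$

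Since $\|p_\nu-p_{\nu-1}\|\to0$, the second LT requirement makes $U(p_\nu)$ eventually constant. This constant must be $u$. So (21) holds with $\mu=1/(2\kappa+L\kappa^2)$.

Finally, let $F$ be convex. If $\|\zeta_\nu\|\le\epsilon$, then

$$U(\xi_\nu)-U^\star\le\|\zeta_\nu\|\operatorname{dist}(\xi_\nu,\mathcal K^*)\le\kappa\|\zeta_\nu\|^2 .$$

Otherwise $U(\xi_\nu)-U^\star\le(\bar u-U^\star)\|\zeta_\nu\|^2/\epsilon^2$. Hence $u=U^\star$, and (21) holds for all $\nu\ge2$ with $1/(2\mu)=\max\{\kappa,(\bar u-U^\star)/\epsilon^2\}$. ∎

## References

1. Y. Tian, Y. Sun, G. Scutari. Asynchronous decentralized successive convex approximation. arXiv:1909.10144.
2. Y. Tian, Y. Sun, G. Scutari. Achieving linear convergence in distributed asynchronous multi-agent optimization. arXiv:1803.10359.
3. J. Zhang, K. You. Fully asynchronous distributed optimization with linear convergence in directed networks. arXiv:1901.08215.
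4. K. Mishchenko, F. Iutzeler, J. Malick. A distributed flexible delay-tolerant proximal gradient algorithm. arXiv:1806.09429.
5. X. Wu, C. Liu, S. Magnússon, M. Johansson. Asynchronous distributed optimization with delay-free parameters. arXiv:2312.06508.
6. T. Wu, K. Yuan, Q. Ling, W. Yin, A. H. Sayed. Decentralized consensus optimization with asynchrony and delays. arXiv:1612.00150.
7. F. Shahriari-Mehr, A. Panahi. Asynchronous decentralized optimization with constraints: achievable speeds of convergence for directed graphs. arXiv:2401.03136.
8. M. Even, H. Hendrikx, L. Massoulié. Asynchronous speedup in decentralized optimization. arXiv:2106.03585.
9. A. Olshevsky, I. Ch. Paschalidis, A. Spiridonoff. Fully asynchronous push-sum with growing intercommunication intervals. arXiv:1802.08634.
10. B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.
11. X. Chen, T. Cao, G. Scutari. Enhancing convergence of decentralized gradient tracking under the KL property. arXiv:2412.09556.
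12. L. Cannelli, F. Facchinei, G. Scutari, V. Kungurtsev. Asynchronous optimization over graphs: linear convergence under error bound conditions. arXiv:2010.09057.
13. G. Scutari, Y. Sun. Distributed nonconvex constrained optimization over time-varying digraphs. *Math. Program.*, 2019.
14. D. Kempe, A. Dobra, J. Gehrke. Gossip-based computation of aggregate information. *FOCS*, 2003.
15. N. H. Vaidya, C. N. Hadjicostis, A. D. Domínguez-García. Distributed algorithms for consensus and coordination in the presence of packet-dropping communication links, Part II. arXiv:1109.6392.
16. H. Hendrikx. A principled framework for the design and analysis of token algorithms. arXiv:2205.15015.
17. J. Zhang, K. You. AsySPA: an exact asynchronous algorithm for convex optimization over digraphs. arXiv:1808.04118.
18. X. Wu, S. Magnússon, H. R. Feyzmahdavian, M. Johansson. Delay-adaptive step-sizes for asynchronous learning. arXiv:2202.08550.
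19. H. Attouch, J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. *Math. Program.*, 2009.
20. H. Attouch, J. Bolte, B. F. Svaiter. Convergence of descent methods for semi-algebraic and tame problems. *Math. Program.*, 2013.
21. Z.-Q. Luo, P. Tseng. Error bounds and convergence analysis of feasible descent methods: a general approach. *Ann. Oper. Res.*, 1993.
22. G. Li, T. K. Pong. Calculus of the exponent of Kurdyka–Łojasiewicz inequality and its applications to linear convergence of first-order methods. *Found. Comput. Math.*, 2018.
23. J. Bolte, A. Daniilidis, A. Lewis. The Łojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems. *SIAM J. Optim.*, 2007.
24. D. P. Bertsekas, J. N. Tsitsiklis. *Parallel and Distributed Computation: Numerical Methods*. Prentice-Hall, 1989.
25. J. D. C. Little. A proof for the queuing formula $L=\lambda W$. *Oper. Res.*, 1961.
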